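\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{open*}{Open question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rh}{\widehat{\R}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{A Second-Order Wronskian Bound for\\ Sums of Products of Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koiran, Portier and Tavenas bound the number of real zeros of a sum of
$k$ functions by the zeros of its $k$ successive Wronskians. We show
that every second Wronskian can be replaced in this estimate by a
winding count, and that this count is paid for by complex zeros of the
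two neighbouring Wronskians.

For sums of $k$ products of integer powers of $m$ polynomials of
degree at most $d$, this halves the leading term of their bound, from
$k^3md/3$ to $k^3md/6$. Real powers of real-rooted polynomials are
covered too. In particular, a trinomial curve and a $t$-sparse curve
have at most $t^3/6-t^2/4+4t/3-1$ positive intersections when there are
finitely many. This improves the bound $t^3/3+O(t^2)$ of El Hilany and
Tavenas for every $t\ge5$.

We also answer the question that ends the paper of Koiran, Portier and
Tavenas. The proposed inequality is false, but it holds for polynomials
if multiplicities and non-real zeros of the Wronskians are counted.
\end{abstract}

\section{Introduction}

One route to a superpolynomial lower bound for the permanent goes
through real root counting. Koiran's real $\tau$-conjecture~\cite{Koi}
predicts that a sum of products of sparse polynomials has polynomially
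many real roots, and it would imply such a lower bound. A test case,
introduced in~\cite{GKPS}, is the family
\begin{equation}\label{eq:family}
  F=\sum_{i=1}^k a_i\prod_{j=1}^m f_j^{\alpha_{i,j}},
\end{equation}
for which one wants bounds that do not depend on the exponents.

Koiran, Portier and Tavenas~\cite{KPT} obtained such bounds from a
general inequality, close to one of Voorhoeve and van der
Poorten~\cite{VP}. Let $W_j$ be the Wronskian of the first $j$ of $k$
linearly independent analytic functions, let $F$ be their sum, and let
$Z$ count distinct zeros in an interval. Then \cite[Theorem~9]{KPT}
\begin{equation}\label{eq:KPT}
  Z(F)\le k-1+Z(W_k)+Z(W_{k-1})+2\sum_{j=1}^{k-2}Z(W_j).
\end{equation}
For the family~\eqref{eq:family} they deduce the bound $t^{O(mk^2)}$
when the $f_j$ have at most $t$ monomials \cite[Theorem~12]{KPT}, and the
bound $\frac13k^3md+2kmd+k$ when the $f_j$ have degree at most $d$
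\cite[Theorem~13]{KPT}.

The second bound applies to the positive intersections of a trinomial
curve and a $t$-sparse curve. It gives $\frac23t^3+5t$, in place of the
bound $2^t-2$ of Li, Rojas and Wang~\cite{LRW}. M\"uller and
Regensburger~\cite{MR} reduced the leading term to $t^3/3$. The best
bound known to us is $t^3/3-3t^2/2+25t/6-3$, due to El Hilany and
Tavenas~\cite{ET}. Recently, Binyamini, Kiro, Logunov, Novikov and
Zakharov~\cite{BKLNZ} gave a cubic bound for sums of powers of
polynomials, with linear bounds in special cases, and
Mousseau~\cite{Mou} gave a quadratic bound on the multiplicity of a
single intersection point.

In this article we sharpen the Wronskian method itself. For the
family~\eqref{eq:family} with integer exponents and degrees at most $d$
we obtain
\[
  Z_\R(F)\le \tfrac16k^3md+kmd+k .
\]
We also allow real exponents on the real-rooted $f_j$, which covers all
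three geometric corollaries of \cite[Theorem~13]{KPT}. The bounds for a
trinomial curve and a $t$-sparse curve compare as follows.
\begin{center}
\begin{tabular}{l|c|ccccc}
 & leading term & $t=3$ & $4$ & $5$ & $6$ & $10$\\ \hline
\cite{KPT} & $2t^3/3$ & 33 & 62 & 108 & 174 & 716\\
\cite{MR} & $t^3/3$ & 6 & 14 & 28 & 50 & 258\\
\cite{ET} & $t^3/3$ & 5 & 11 & 22 & 40 & 222\\
Corollary~\ref{cor:trinomial} & $t^3/6$ & 5 & 11 & 20 & 34 & 154
\end{tabular}
\end{center}
The gain is a constant factor, and the order in $k$ remains cubic. We do
not improve the exponent in the sparse bound $t^{O(mk^2)}$, and we do not
treat non-integer powers of polynomials with non-real roots. As
in~\cite{KPT}, the zeros of $F$ are counted without multiplicity.

We use two tools. The first is a second-order form of Rolle's theorem,
which removes two terms of the sum at once. A parity argument in the
style of Budan and Fourier shows that the intermediate Wronskian then
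matters only through the full turns made by a curve in the projective
line. The second tool bounds the number of these turns by complex
critical points. It studies the regions cut out by the preimage of the
real line, an idea taken from the nets of Eremenko and
Gabrielov~\cite{EG} and the real dessins of~\cite{Bih,ET}. The closest
earlier result is \cite[Theorem~1.2]{ET}: the function
$x^\alpha(1-x)^\beta P-Q$ has at most $\deg P+\deg Q+2$ roots in $(0,1)$.
That result improves only the last step of the elimination, where two
terms remain. Our estimate applies at every step.

Section~\ref{sec:upper} contains the general inequality
(Theorem~\ref{thm:general}) and the statement of the bound on turns
(Theorem~\ref{thm:turns}). Section~\ref{sec:appl} applies them to the
family~\eqref{eq:family}; the main result there is
Theorem~\ref{thm:degree}. The proof of Theorem~\ref{thm:turns} is
postponed to Section~\ref{sec:turns}. Section~\ref{sec:opt} discusses
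optimality and refutes the inequality proposed in~\cite{KPT}.

\section{Turns of the Wronskians as an upper bound}\label{sec:upper}

We write $W(f_1,\dots,f_k)=\det\bigl(f_j^{(i-1)}\bigr)_{1\le i,j\le k}$,
and the Wronskian of the empty family is $1$. The Wronskian of linearly
independent analytic functions is not identically zero
\cite[Lemma~5]{KPT}. We need one classical identity.

\begin{lemma}\label{lem:identity}
Let $U$ be a linearly independent finite family of analytic functions.
For analytic $g_1,\dots,g_r$,
\[
 W\bigl(W(U,g_1),\dots,W(U,g_r)\bigr)=W(U)^{r-1}\,W(U,g_1,\dots,g_r).
\]
\end{lemma}

\begin{proof}
Where $W(U)\ne0$, the operator $Lg=W(U,g)/W(U)$ is monic of order $|U|$
and annihilates $U$. Row operations therefore give
\[ W(U,g_1,\dots,g_r)=W(U)\,W(Lg_1,\dots,Lg_r). \]
Multiplying $r$ functions by $W(U)$ multiplies their Wronskian by
$W(U)^r$, and the identity follows.
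\end{proof}

\begin{definition}
Let $I$ be an open interval. For an analytic function $f\not\equiv0$,
let $Z_I(f)$ be its number of distinct zeros in $I$, let $N_I(f)$ be its
number of zeros with multiplicity, and let $S_I(f)$ be its number of sign
changes, that is, of zeros of odd order.

Let $A,B$ be linearly independent analytic functions. A \emph{turn} of
$(A,B)$ is an interval $[x,y]\subset I$, with $x<y$, on which $W(A,B)$
does not vanish and such that $A(x)B(y)=A(y)B(x)$. We write $T_I(A,B)$
for the largest number of pairwise disjoint turns. The index $I$ is
dropped when no confusion can arise.
\end{definition}

Where $W(A,B)\neq0$, the vector $(A,B)$ is non-zero and its polar angle
$\theta$ is strictly monotone, because $\theta'=W(A,B)/(A^2+B^2)$. Along a
turn, $\theta$ changes by a non-zero multiple of $\pi$. So $B/A$ takes
every value of $\Rh=\R\cup\{\infty\}$ on a turn. In particular,
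\begin{equation}\label{eq:TZ}
  T(A,B)\le Z(A).
\end{equation}

We record Rolle's theorem together with its equality case.

\begin{lemma}\label{lem:rolle}
Let $u$ be analytic on an open interval, and suppose that $u'$ has
finitely many zeros. Then $S(u)\le S(u')+1$. If equality holds, then
$uu'<0$ near the left end of the interval and $uu'>0$ near the right end.
\end{lemma}

\begin{proof}
The function $u'$ changes sign between any two consecutive sign changes
of $u$. In the case of equality it has no other sign change. Then $u$ is
monotone up to its first sign change, and again from its last one onward.
\end{proof}

The next lemma is the second-order version. Applying Rolle's theorem
twice would produce a term $2N(A)$ in place of $2T(A,B)$.

\begin{lemma}\label{lem:two}
Let $I$ be a bounded open interval, and let $A,B,R$ be analytic on a
neighbourhood of its closure. Suppose that $\Delta=W(A,B)\not\equiv0$,
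that $R\not\equiv0$, and that $R$ does not vanish at any simple zero of
$\Delta$ in $I$. Put $R^+=W(A,B,R)$ and $T=T(A,B)$.
\begin{enumerate}
\item[(a)] If $R^+\not\equiv0$, then $S(R)\le S(R^+)+N(\Delta)+2T+2$.
\item[(b)] If $R$ is a linear combination of $A$ and $B$, then
$S(R)\le N(\Delta)+T+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each component $J$ of $I\setminus\{\Delta=0\}$, let $\ell_J\ge1$ be
the least integer such that $\theta$ varies by at most $\ell_J\pi$ on $J$.
Then $J$ contains $\ell_J-1$ disjoint turns, so
\begin{equation}\label{eq:ell}
  \sum_J(\ell_J-1)\le T .
\end{equation}

In case (b), $R$ has at most $\ell_J$ zeros in $J$. There are
$Z(\Delta)+1$ components, and the remaining zeros of $R$ are multiple
zeros of $\Delta$. This gives (b).

For (a), cut $I$ at the zeros of $\Delta$. By~\eqref{eq:ell}, at most $T$
further cuts produce open pieces on which $\theta$ varies by at most
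$\pi$. Let $\varepsilon$ be the sign of $R\,\Delta\,R^+$. We claim that on
each piece $K=(y,y')$,
\begin{equation}\label{eq:piece}
  S_K(R)-S_K(R^+)\le 1+\frac{\varepsilon(y+0)+\varepsilon(y'-0)}2 .
\end{equation}
Since $\theta$ misses some class modulo $\pi$ on $K$, some linear
combination $M$ of $A$ and $B$ has no zero in $K$. Choose another
combination $\widetilde M$ with $W(M,\widetilde M)=\Delta$, so that
$W(M,\widetilde M,R)=R^+$. Put $u=R/M$ and $v=W(M,R)/\Delta$. Using
Lemma~\ref{lem:identity} for the second formula, we have
\[
  u'=\frac{\Delta\,v}{M^2},\qquad v'=\frac{M R^+}{\Delta^2}.
\]
Lemma~\ref{lem:rolle}, applied to $u$ and to $v$, gives
$S_K(R)-S_K(R^+)\le2$. The product $uu'\cdot vv'$ has the sign
$\varepsilon$, so equality forces $\varepsilon=+1$ near both ends of $K$.
Moreover, $\Delta$ has constant sign on $K$, so $S_K(R)-S_K(R^+)$ is odd
exactly when $\varepsilon$ has different signs near the two ends. These
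three facts prove~\eqref{eq:piece}.

Let $s_y(f)$ be $1$ if $f$ changes sign at $y$, and $0$ otherwise.
Summing~\eqref{eq:piece} over the pieces gives
\[
  S(R)-S(R^+)\le 2+\sum_{\text{cuts }y}\kappa(y),
\]
where
\[
  \kappa(y)=s_y(R)-s_y(R^+)+1+\frac{\varepsilon(y-0)+\varepsilon(y+0)}2 .
\]
The last two terms add up to $1$ if $\varepsilon$ changes sign at $y$, and
to $0$ or $2$ otherwise. Now $\varepsilon$ changes sign at $y$ exactly when
$s_y(R)+s_y(R^+)+\ord_y\Delta$ is odd. Hence
\[
  \kappa(y)\equiv\ord_y\Delta \pmod 2
  \qquad\text{and}\qquad \kappa(y)\le 2+s_y(R)\le3 .
\]
If $\Delta(y)\ne0$, this gives $\kappa(y)\le2$. If $\ord_y\Delta=1$, then
$s_y(R)=0$ by hypothesis, so $\kappa(y)\le1$. If $\ord_y\Delta\ge2$, it
gives $\kappa(y)\le\ord_y\Delta$. Therefore
$\sum\kappa(y)\le N(\Delta)+2T$.
\end{proof}

Given linearly independent analytic functions $f_1,\dots,f_k$, put
$W_j=W(f_1,\dots,f_j)$ and $W_0=1$. For $1\le j\le k-1$, put
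\[
  A_j=W_j,\qquad B_j=W(f_1,\dots,f_{j-1},f_{j+1}),\qquad T_j=T(A_j,B_j).
\]
By Lemma~\ref{lem:identity},
\begin{equation}\label{eq:AB}
  W(A_j,B_j)=W_{j-1}W_{j+1}.
\end{equation}

\begin{theorem}\label{thm:general}
Let $k\ge2$, and let $f_1,\dots,f_k$ be linearly independent analytic
functions with no common zero on an open interval $I$. Fix
$e\in\{0,1\}$. Put $\nu_j=T_j$ if $j\equiv e\pmod2$, and $\nu_j=N(W_j)$
otherwise. Then every non-zero linear combination $F$ of the $f_i$
satisfies
\[
  Z(F)\le k-1+N(W_k)+\nu_{k-1}+2\sum_{j=1}^{k-2}\nu_j .
\]
\end{theorem}

By~\eqref{eq:TZ} we have $T_j\le Z(W_j)$. So the theorem refines
\eqref{eq:KPT} as soon as the Wronskians have simple zeros. Counting
their zeros with multiplicity costs nothing in our applications.

\begin{proof}
The right-hand side increases with $I$. We may thus assume that $I$ is
bounded and that the $f_i$ are analytic near its closure. All counts are
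then finite.

Let $V$ be the span of the $f_i$, and choose $G\in V$ that vanishes at no
zero of $F$ in $I$. For small $\delta>0$, a zero of $F$ of odd order
yields a sign change of each of $F\pm\delta G$. A zero of even order
yields two sign changes of one of them. So one of these two functions has
at least $Z(F)$ sign changes, and this property is open in $V$. Hence it
suffices to bound $S(F)$ for $F=\sum a_if_i$ outside finitely many
hyperplanes of $V$.

Put $R_j=W(f_1,\dots,f_j,F)$, so that $R_0=F$. We require the following:
\begin{itemize}
\item $a_k\ne0$, so that $R_0,\dots,R_{k-1}$ are not identically zero;
\item $F$ does not vanish at any zero of $f_1$;
\item $R_{j-1}$ does not vanish at any simple zero of $W(A_j,B_j)$, for
$1\le j\le k-1$.
\end{itemize}
Each condition excludes finitely many hyperplanes. For the last one, note
that $A_j$ and $B_j$ are the values of $R_{j-1}$ for $F=f_j$ and
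$F=f_{j+1}$, and that they cannot both vanish at a simple zero of their
Wronskian.

Lemma~\ref{lem:identity} gives $W(A_j,B_j,R_{j-1})=W_{j-1}^2R_{j+1}$. By
Lemma~\ref{lem:two}(a) and~\eqref{eq:AB}, for $1\le j\le k-2$,
\begin{equation}\label{eq:block}
  S(R_{j-1})\le S(R_{j+1})+N(W_{j-1})+N(W_{j+1})+2T_j+2 .
\end{equation}
Since $R_{k-2}=a_{k-1}A_{k-1}+a_kB_{k-1}$, Lemma~\ref{lem:two}(b) gives
\begin{equation}\label{eq:last}
  S(R_{k-2})\le N(W_{k-2})+N(W_k)+T_{k-1}+1 .
\end{equation}
Finally, Rolle's theorem for $F/f_1$ and the equality $R_{k-1}=a_kW_k$
give
\begin{equation}\label{eq:ends}
  S(R_0)\le S(R_1)+N(W_1)+1,\qquad S(R_{k-1})\le N(W_k).
\end{equation}
Add the inequalities~\eqref{eq:block} with $j\equiv e$. If $e=0$, add the
first inequality of~\eqref{eq:ends}. Then add~\eqref{eq:last} if
$k-1\equiv e$, and the second inequality of~\eqref{eq:ends} otherwise. The
intermediate terms $S(R_j)$ cancel, and the stated bound remains.
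\end{proof}

We now bound the number of turns. Consider a non-constant function
\begin{equation}\label{eq:phi}
  \phi(z)=c\prod_{p}(z-p)^{r_p},\qquad c\in\C\setminus\{0\},
\end{equation}
where $p$ runs over a finite subset of $\C$ stable under conjugation. We
assume that the $r_p$ are non-zero real numbers, that $r_{\bar p}=r_p$, and
that $r_p$ is an integer when $p$ is not real. Once branches are chosen,
$\phi$ is single-valued on the closed upper half-plane minus the points
$p$. The differential
\[
  \omega=\frac{d\phi}{\phi}=\sum_p\frac{r_p\,dz}{z-p}
\]
is rational and has only simple poles on the Riemann sphere. If $\Pi$ is
its set of poles, possibly including $\infty$, then $\omega$ has $|\Pi|-2$
zeros, counted with multiplicity.

The argument of $\phi$ is locally constant on $\Rh\setminus\Pi$. Let $E$ be
the part of $\Rh\setminus\Pi$ where $\phi$ is real. A \emph{turn of $\phi$}
is a real interval $[x,y]$, with $x<y$ and $\phi(x)=\phi(y)$, near which
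$\phi$ is meromorphic, has no critical point as a map to the sphere, and
sends real points into $\Rh$. If $\phi=B/A$ on an interval, every turn of
$(A,B)$ is a turn of $\phi$.

\begin{theorem}\label{thm:turns}
If $\phi$ has $T$ pairwise disjoint turns, then $\omega$ has at least $2T$
zeros outside $E$, counted with multiplicity.
\end{theorem}

The proof is in Section~\ref{sec:turns}. When $\phi$ is a real rational
function, the zeros of $\omega$ outside $E$ are its non-real zeros. This
gives a first consequence.

\begin{corollary}\label{cor:poly}
Let $f_1,\dots,f_k$ be linearly independent real polynomials, with
$k\ge2$. Let $b_j$ be the number of zeros of $W_j$ in
$I\cup(\C\setminus\R)$, counted with multiplicity. Then every non-zero
linear combination $F$ of the $f_i$ satisfies
\[
  Z_I(F)\le k-1+b_k+2(b_{k-2}+b_{k-4}+\cdots)
  \quad\text{and}\quad
  Z_I(F)\le k-1+\sum_{j=1}^kb_j .
\]
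\end{corollary}

\begin{proof}
Dividing the $f_i$ by their greatest common divisor $G$ divides $W_j$ by
$G^j$. It lowers $Z_I(F)$ by at most $Z_I(G)$ and lowers $b_k$ by at least
$Z_I(G)$. So we may assume that the $f_i$ have no common zero.

Take $\phi=B_j/A_j$. Since $W_{j-1}W_{j+1}=A_jB_j\,\phi'/\phi$,
Theorem~\ref{thm:turns} shows that $W_{j-1}W_{j+1}$ has at least $2T_j$
non-real zeros. Theorem~\ref{thm:general} with $e\equiv k-1$ now gives the
first bound. With $e\equiv k$ it gives
\[ Z_I(F)\le k-1+b_k+b_{k-1}+2(b_{k-3}+b_{k-5}+\cdots). \]
The average of these two bounds implies the second one.
\end{proof}

\section{Applications}\label{sec:appl}

Let $f_1,\dots,f_m$ be non-zero real polynomials, and put
$g_i=\prod_jf_j^{\alpha_{i,j}}$. Let $\Sigma$ be the set of distinct complex
roots of $f_1\cdots f_m$, and put $n=|\Sigma|$. We assume $n\ge1$. If the
$f_j$ have degree at most $d$, then $n\le md$. We consider two models.
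\begin{enumerate}
\item[(I)] All the $\alpha_{i,j}$ are integers, and $\Omega=\R\setminus\Sigma$.
\item[(II)] The $f_j$ are positive on an open interval $\Omega$. The
$\alpha_{i,j}$ are real, and they are integers whenever $f_j$ has a
non-real root.
\end{enumerate}
Counts on $\Omega$ are summed over its components. In this section,
$W_j$, $A_j$, $B_j$ and $T_j$ refer to the family $g_1,\dots,g_k$.

\subsection{Wronskians of products of powers}

The degree count of \cite{KPT,MR,ET} bounds the zeros of $W_{j-1}W_{j+1}$
alone. The next lemma shows that the same quantity also pays for the
turns.

\begin{lemma}\label{lem:budget}
In either model, suppose that $g_1,\dots,g_k$ are linearly independent.
For $1\le j\le k-1$,
\[
  N_\Omega(W_{j-1})+N_\Omega(W_{j+1})+2T_j\le(n-1)(j^2-j+1).
\]
\end{lemma}

\begin{proof}
Let $Q=\prod_{z\in\Sigma}(x-z)$. Each $g_i'/g_i$ is the quotient by $Q$ of a
real polynomial of degree at most $n-1$. By induction on $r$, we get
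$g_i^{(r)}=g_i\,p_{i,r}/Q^r$ with $\deg p_{i,r}\le r(n-1)$. Consequently
\[
  A_j=g_1\cdots g_{j-1}\,g_j\,\frac{P_A}{Q^{\binom j2}},\qquad
  B_j=g_1\cdots g_{j-1}\,g_{j+1}\,\frac{P_B}{Q^{\binom j2}},
\]
where $P_A$ and $P_B$ are non-zero real polynomials of degree at most
$(n-1)\binom j2$.

The function $\phi=B_j/A_j=(g_{j+1}/g_j)(P_B/P_A)$ is non-constant
by~\eqref{eq:AB}. In both models it has the form~\eqref{eq:phi}, and
$\Omega\setminus\Pi\subset E$. Let $\zeta$ be the number of zeros of $\omega$
in $\Omega$, with multiplicity. Theorem~\ref{thm:turns} gives
\[ \zeta+2T_j\le|\Pi|-2. \]
From $W_{j-1}W_{j+1}=A_jB_j\,\phi'/\phi$ we get
\[
  N_\Omega(W_{j-1})+N_\Omega(W_{j+1})=N_\Omega(P_AP_B)+\zeta-|\Pi\cap\Omega| .
\]
Hence the left-hand side of the lemma is at most
$N_\Omega(P_AP_B)+|\Pi\setminus\Omega|-2$. A point of $\Pi\setminus\Omega$ is
in $\Sigma\cup\{\infty\}$ or is a root of $P_AP_B$ outside $\Omega$. So this
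quantity is at most
\[
  \deg P_A+\deg P_B+(n+1)-2\le(n-1)(j^2-j+1).\qedhere
\]
\end{proof}

\subsection{Bounds in the two models}

Put
\[
  c_k=\sum_{\substack{1\le j\le k-1\\ j\equiv k-1\ (\mathrm{mod}\ 2)}}(j^2-j+1)
     =\left\lfloor\frac{k^3}6-\frac{k^2}4+\frac k3\right\rfloor .
\]
The two expressions agree for $k=1$ and $k=2$, and both grow by
$k^2+k+1$ when $k$ is replaced by $k+2$. The sequence $c_k$ is increasing
and satisfies $k-1\le c_k\le k^3/6$.

\begin{theorem}\label{thm:degree}
Suppose that $F=\sum_{i=1}^ka_i\prod_{j=1}^mf_j^{\alpha_{i,j}}$, with real
$a_i$, is not identically zero. In model \textup{(I)},
\[
  Z_\R(F)\le(n-1)c_k+kn+k-1 .
\]
In particular, $Z_\R(F)\le\frac16k^3md+kmd+k$ when the $f_j$ have degree at
most $d$. In model \textup{(II)},
\[
  Z_\Omega(F)\le(n-1)c_k+k-1 .
\]
\end{theorem}

\begin{proof}
The bounds increase with $k$. After rewriting $F$ in a basis extracted
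from the $g_i$, we may assume that they are linearly independent. They do
not vanish on $\Omega$, so $N_\Omega(W_1)=0$, and the case $k=1$ is clear.

For $k\ge2$, apply Theorem~\ref{thm:general} with $e\equiv k-1$ on each of
the $q$ components of $\Omega$. Together with Lemma~\ref{lem:budget}, this
gives
\begin{align*}
  Z_\Omega(F)&\le q(k-1)+\sum_{j\equiv k-1}
     \bigl(N_\Omega(W_{j-1})+N_\Omega(W_{j+1})+2T_j\bigr)\\
  &\le q(k-1)+(n-1)c_k .
\end{align*}
In model (II) we have $q=1$. In model (I) we have $q\le n+1$, and $F$ has
at most $n$ further real zeros, which lie in $\Sigma$.
\end{proof}

Products of linear forms fall under model (II), with no condition on the
exponents.

\begin{corollary}\label{cor:linear}
Let $F=\sum_{i=1}^ka_i\prod_{j=1}^m(u_jx+v_j)^{\alpha_{i,j}}$, with real
coefficients and exponents. On the interval where all the $u_jx+v_j$ are
positive, $F$ is identically zero or has at most $(m-1)c_k+k-1$ zeros.
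\end{corollary}

The case $m=2$ covers the sums $\sum a_ix^{\alpha_i}(ux+v)^{\beta_i}$ with
real exponents. For integer exponents, Avenda\~no~\cite{Ave} has a linear
bound for these sums. The reduction of \cite{LRW,KPT} now gives our
geometric application.

\begin{corollary}\label{cor:trinomial}
Let $f$ be a bivariate trinomial and let $g$ be a bivariate polynomial
with $t$ monomials; real exponents are allowed. If $f=g=0$ has finitely
many positive solutions, their number is at most
\[
  c_t+t-1\le\frac{t^3}6-\frac{t^2}4+\frac{4t}3-1 .
\]
\end{corollary}

\begin{proof}
Suppose first that the exponent vectors of $f$ are not collinear. Divide
$f$ by one of its monomials, and take the two other monomials as new
coordinates $x,y$ on the positive quadrant. The curve $f=0$ becomes a line
$y=ux+v$, and $g$ still has $t$ terms. Corollary~\ref{cor:linear} applies
with $m=2$.

If the exponent vectors are collinear, a monomial change of coordinates
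makes $f$ a trinomial in $x$ alone. By Descartes' rule it has at most two
positive roots, and $g$ has at most $t-1$ positive zeros above each of
them. This gives $2t-2\le c_t+t-1$.
\end{proof}

The bound of~\cite{ET} exceeds the right-hand side by
$(t-2)(t-4)(2t-3)/12$, which is positive for all $t\ge5$.

Theorem~\ref{thm:degree} also shortens the blackbox identity test of
\cite[Corollary~18]{KPT}. For non-negative integer exponents and degrees
at most $d$, it is enough to evaluate $F$ at more than
$\frac16k^3md+kmd+k$ distinct real points.

\section{Turns and critical points}\label{sec:turns}

This section contains the proof of Theorem~\ref{thm:turns}. Zeros of
$\omega$ are always counted with multiplicity.

On the closed upper half-sphere minus $\Pi$, put
\[
  h=\log|\phi|,\qquad \sigma=\frac{|\operatorname{Im}\phi|}{|\phi|}.
\]
Extend both functions by $h(\bar z)=h(z)$ and $\sigma(\bar z)=\sigma(z)$.
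They are continuous on the sphere minus $\Pi$, and $|h|\to\infty$ at each
point of $\Pi$. Locally, $h=\operatorname{Re}w$ for a primitive $w$ of
$\omega$. Off $\Rh$, this primitive can be chosen so that
$\sigma=|\sin\operatorname{Im}w|$. On $\Rh\setminus\Pi$ the function $\sigma$
is locally constant, and it vanishes exactly on $E$.

The open set $\mathcal G=\{\sigma>0\}$ is symmetric under conjugation and
disjoint from $E$. We show that it contains at least $2T$ zeros of
$\omega$.

Along a turn, $\phi$ is a local biholomorphism to the sphere that sends
the real axis into $\Rh$. So the part of a thin neighbourhood of the turn
that lies above the real axis is contained in one component $U$ of
$\mathcal G$. We say that the turn is \emph{attached} to $U$. Let $U^*$ be
the conjugate of $U$. For distinct components $U$ meeting the upper
half-plane, the sets $U\cup U^*$ are disjoint. It therefore suffices to
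prove the following claim:
\begin{quote}
if $\tau\ge1$ of the given turns are attached to $U$, then $U\cup U^*$
contains at least $2\tau$ zeros of $\omega$.
\end{quote}

\paragraph{First case: $U$ does not meet $\Rh$.}
Then $U$ lies in the upper half-plane, and $\phi$ maps it into one of the
two components $H$ of $\C\setminus\R$. At a boundary point of $U$, either
$\sigma=0$, or $\phi$ tends to $0$ or $\infty$. So $\phi:U\to H$ is proper.
Let $D$ be its degree.

Let $[x,y]$ be one of the attached turns, and put $\lambda=\phi(x)=\phi(y)$.
Every turn covers all of $\Rh$, so $\lambda$ has at least $\tau+1$ preimages
on the attached turns. Near each of them, $\phi$ maps the upper side of the
real axis, which lies in $U$, onto the side $H$ of $\Rh$. Thus the points of
$H$ close to $\lambda$ have at least $\tau+1$ preimages in $U$, and
$D\ge\tau+1$.

By the Riemann--Hurwitz formula, $\phi$ has $D-\chi(U)\ge D-1\ge\tau$
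critical points in $U$. These are zeros of $\omega$, and their conjugates
are $\tau$ further zeros in $U^*$.

\paragraph{Second case: $U$ meets $\Rh$.}
Then $U=U^*$, and $U$ contains a component $\gamma$ of $\Rh\setminus\Pi$ on
which $\sigma>0$. Let $p_0\in\Pi$ be an endpoint of $\gamma$. It lies in no
turn, since $\phi$ is real on the real axis near a turn.

In each attached turn, choose one zero and one pole of $\phi$. This gives
$2\tau$ points of $\Pi$, all simple zeros or poles. Two short arcs with
$\sigma=1$ tend to each of these points, one from above and one from below.
Add a short piece of $\gamma$ tending to $p_0$. We obtain $4\tau+1$ arcs in
$U$. Let $K\subset U$ be a compact connected set containing their starting
points.

Choose $\eta>0$ smaller than $\min_K\sigma$, and smaller than each of the
finitely many positive values that $\sigma$ takes on $\Rh\setminus\Pi$ or at
zeros of $\omega$. Choose $M>\max_K|h|$ so large that $\{|h|=M\}$ consists of
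one small smooth closed curve around each point of $\Pi$, with no zero of
$\omega$ on it. Let $X$ be the component of
\[ \{\,|h|\le M,\ \sigma\ge\eta\,\} \]
that contains $K$. It is a compact subset of $U$, and it contains each of
the $4\tau+1$ arcs up to the point where $|h|=M$.

The level set $\{\sigma=\eta\}$ avoids $\Rh$ and the zeros of $\omega$. So, in
the local coordinate $w$, the boundary of $X$ consists of vertical sides,
where $|h|=M$, and horizontal sides, where $\sigma=\eta$. They meet at convex
right angles. Give $X$ the flat metric $|\omega|$, for which a zero of
order $\mu$ is a cone point of angle $2\pi(\mu+1)$. Suppose that $X$ has $q$
corners and $b$ boundary components, and contains $\zeta$ zeros of $\omega$.
Since $\chi(X)=2-b$, the Gauss--Bonnet formula reads
$-2\pi\zeta+\frac\pi2q=2\pi(2-b)$, that is,
\begin{equation}\label{eq:GB}
  \zeta=\frac q4+b-2 .
\end{equation}

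Around each of the $2\tau$ chosen points, the curve $|h|=M$ crosses the real
axis at two points where $\sigma=0$. So the upper arc and the lower arc end
on two different vertical sides of $X$, and each of these sides has two
corners. This accounts for $8\tau$ corners.

The piece of $\gamma$ ends on one more vertical side, around $p_0$. If this
side has corners, then $q\ge8\tau+2$, and~\eqref{eq:GB} gives
$\zeta\ge2\tau-\frac12$. Otherwise it is a whole boundary component, so
$b\ge2$ and~\eqref{eq:GB} gives $\zeta\ge2\tau$. Since $\zeta$ is an integer,
$\zeta\ge2\tau$ in both situations. This proves the claim and
Theorem~\ref{thm:turns}. \qed

\section{Optimality and limits of the bounds}\label{sec:opt}

The factor $2$ in Theorem~\ref{thm:turns} is the best possible. The
rational function $\tan(D\arctan x)$ has $D-1$ disjoint turns, and its
critical points are $\pm i$, each of multiplicity $D-1$.

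For real exponents, the zeros supplied by the theorem need not be
non-real. The function $x^{1/10}(x-2)/(x-1)$ has a turn in $(0,\infty)$,
while the zeros of $\omega$ are the two negative roots of $x^2+7x+2$.

Corollary~\ref{cor:trinomial} is sharp for $t=3$, by the example of
Haas~\cite{Haas} with five positive solutions.

Koiran, Portier and Tavenas asked whether analytic functions always
satisfy
\begin{equation}\label{eq:question}
  Z(a_1f_1+\dots+a_kf_k)\le k-1+\sum_{j=1}^kZ(W_j).
\end{equation}
Corollary~\ref{cor:poly} proves this for polynomials, provided that
multiplicities and non-real zeros are counted on the right. Some such
modification is necessary.

\begin{proposition}
Inequality~\eqref{eq:question} fails for $k=3$.
\end{proposition}

\begin{proof}
Let $F=1-\frac98\cos\frac{4x}3$, and take $f_1=\cos x$, $f_2=\sin x$ and
$f_3=F-f_1-f_2$. Then $W_2=1$ and
\[ W_3=F''+F=1+\tfrac78\cos\tfrac{4x}3>0. \]
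On $(0,9\pi)$, the sum $F=f_1+f_2+f_3$ has $12$ zeros and $W_1$ has $9$. The
right-hand side of~\eqref{eq:question} is $11$. An analytic change of
variable transfers the example to any open interval, bounded or not.
\end{proof}

Two results suggest that the remaining intermediate Wronskians may be
avoidable as well. Karp and Purbhoo~\cite{KP} proved that, in the notation
of Corollary~\ref{cor:poly}, $b_k=0$ implies $Z_I(F)\le k-1$. Mousseau's
multiplicity bound~\cite{Mou} for the trinomial problem is
$t-1+\binom t2$, which is the contribution of the last Wronskian alone. Our
argument on turns is specific to pairs of functions, so we leave the
following question open.

\begin{open*}
In model \textup{(II)}, does every non-zero $F$ satisfy
$Z_\Omega(F)\le k-1+(n-1)\binom k2$?
\end{open*}

Theorem~\ref{thm:degree} gives a positive answer for $k\le3$.

{\small
\begin{thebibliography}{99}

\bibitem{Ave} M. Avenda\~no. The number of roots of a lacunary bivariate
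polynomial on a line. \emph{J. Symbolic Comput.} 44 (2009), 1280--1284.

\bibitem{Bih} F. Bihan. Polynomial systems supported on circuits and
dessins d'enfants. \emph{J. London Math. Soc.} 75 (2007), 116--132.

\bibitem{BKLNZ} G. Binyamini, A. Kiro, A. Logunov, D. Novikov and
D. Zakharov. Estimating the number of real zeros of linear combinations of
radicals of polynomials. arXiv:2609.02871, 2026.

\bibitem{ET} B. El Hilany and S. Tavenas. Improved fewnomial upper bounds
from Wronskians and dessins d'enfant. arXiv:2409.01651, 2024.

\bibitem{EG} A. Eremenko and A. Gabrielov. Rational functions with real
critical points and the B. and M. Shapiro conjecture in real enumerative
geometry. \emph{Ann. of Math.} 155 (2002), 105--129.

\bibitem{GKPS} B. Grenet, P. Koiran, N. Portier and Y. Strozecki. The
limited power of powering: polynomial identity testing and a depth-four
lower bound for the permanent. arXiv:1107.1434, 2011.

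\bibitem{Haas} B. Haas. A simple counterexample to Kouchnirenko's
conjecture. \emph{Beitr\"age Algebra Geom.} 43 (2002), 1--8.

\bibitem{KP} S. N. Karp and K. Purbhoo. Universal Pl\"ucker coordinates for
the Wronski problem and positivity in real Schubert calculus.
arXiv:2309.04645, 2023.

\bibitem{Koi} P. Koiran. Shallow circuits with high-powered inputs.
arXiv:1004.4960, 2010.

\bibitem{KPT} P. Koiran, N. Portier and S. Tavenas. A Wronskian approach to
the real $\tau$-conjecture. \emph{J. Symbolic Comput.} 68 (2015), 195--214.
arXiv:1205.1015.

\bibitem{LRW} T.-Y. Li, J. M. Rojas and X. Wang. Counting real connected
components of trinomial curve intersections and $m$-nomial hypersurfaces.
\emph{Discrete Comput. Geom.} 30 (2003), 379--414.

\bibitem{Mou} J. Mousseau. Intersection multiplicity of a sparse curve and
a trinomial curve. arXiv:2610.35037, 2026.

\bibitem{MR} S. M\"uller and G. Regensburger. Parametrized systems of
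generalized polynomial equations: first applications to fewnomials.
Preprint, 2023. The bound is quoted from~\cite{ET}.

\bibitem{VP} M. Voorhoeve and A. J. van der Poorten. Wronskian determinants
and the zeros of certain functions. \emph{Indag. Math.} 37 (1975),
417--424.

\end{thebibliography}}

\end{document}
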